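\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbf H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\V}{\mathcal V}
\newcommand{\bs}{\backslash}

\begin{document}
\title{The smallest cusped hyperbolic orbifold of dimension 17}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the automorphism group of the even unimodular Lorentzian
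lattice $\II_{17,1}$ has the smallest covolume among all non-uniform lattices
of $\Isom(\Hy^{17})$, with no assumption of arithmeticity. Exactly four
non-compact hyperbolic orbifolds of dimension at most $17$ have volume at most
twice this value. The proof combines horoball packings with the classification
of finite rational matrix groups.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Kazhdan--Margulis and Wang, for each $n\ge4$ some
non-compact quotient $\Gamma\bs\Hy^n$ of hyperbolic $n$-space has the least
possible volume. The minimum over \emph{arithmetic} groups $\Gamma$ was found
by Belolipetsky \cite{Bel04} and by Belolipetsky and Emery \cite{BelEme}. For
$n\equiv1\bmod 8$, Emery \cite{Eme} identified the minimal group in terms of
the even unimodular Lorentzian lattice $\II_{n,1}$. Write $\PO(\II_{n,1})$ for
the automorphism group of this lattice modulo $\pm I$, and $\PSO(\II_{n,1})$
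for its orientation-preserving subgroup.

\setcounter{theorem}{-1}
\begin{theorem}[\cite{BelEme,Eme}]
\label{thm:known}
Let $n=2r-1\ge9$ with $n\equiv1\bmod8$. Up to conjugacy in $\Isom(\Hy^n)$, the
group $\PSO(\II_{n,1})$ is the only orientation-preserving non-uniform
arithmetic lattice of minimal covolume. This covolume is
\begin{align}
\label{eq:covolume}
2\,\zeta(r)\prod_{j=1}^{r-1}\frac{|B_{2j}|}{8j},
\end{align}
where the $B_{2j}$ are the Bernoulli numbers.
\end{theorem}

The word ``arithmetic'' is conjectured to be superfluous here
\cite[\S5]{Bel14}. The non-compact orbifolds of minimal volume were determined
without this hypothesis by Meyerhoff for $n=3$ \cite{Mey}, by Hild and
Kellerhals for $n=4$ \cite{HK}, and by Hild for $n\le9$ \cite{Hild}. We know of
no such result in a dimension $n\ge11$; see the accounts in \cite{Bel14,DK}.
Among the dimensions of Theorem~\ref{thm:known}, only $n=9$ was therefore
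settled.

The purpose of this article is to settle the next one, $n=17$. This is the
dimension in which the arithmetic minimum is smallest \cite[\S3]{Bel14}. We
remove the hypotheses of arithmeticity and orientability, and we include all
lower dimensions in the comparison (Theorem~\ref{thm:main} and
Corollary~\ref{cor:four}).

As in \cite{Mey,HK,Hild}, we start from B\"or\"oczky's density bound and the
crystallographic group of a cusp. For $n=9$ this bound is within six percent of
the true minimum. For $n=17$ it falls short by a factor of more than $100$. We
use it only to see that the point group of every cusp is very large. The
classification of Plesken and Nebe then leaves few possibilities, and we show
that each of them forces $\Gamma$ to contain the rotation subgroup of the
reflection group of $\II_{17,1}$.

The proof is in \S\ref{sec:main}. In \S\ref{sec:Coxeter} we apply the result to
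a conjecture and a question of \cite{Eme} about Coxeter polytopes. In
\S\ref{sec:other} we comment on the other dimensions.

\section{Main result and its proof}
\label{sec:main}

Let $V_0=2.07245\ldots\cdot10^{-18}$ be the value of \eqref{eq:covolume} for
$n=17$. Thus $\PO(\II_{17,1})$ has covolume $V_0/2$.

\begin{theorem}
\label{thm:main}
Let $2\le n\le17$, and let $\Gamma\subset\Isom(\Hy^n)$ be a non-uniform lattice
of covolume at most $V_0$. Then $n=17$, and $\Gamma$ is conjugate to a subgroup
of index at most two in $\PO(\II_{17,1})$.
\end{theorem}

We fix such a $\Gamma$ and put $m=n-1$.

\subsection{Coordinates at a cusp}
\label{sec:coordinates}

We let $\Isom(\Hy^n)$ act on $\R^{n,1}$, preserving each half of the light
cone. For a vector $r$ with $\langle r,r\rangle=2$, let $s_r$ be the reflection
$v\mapsto v-\langle v,r\rangle r$.

Every parabolic fixed point of $\Gamma$ is a cusp point. Choose one, and
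represent it by a future-pointing null vector $v_\infty$. Its stabilizer
$\Gamma_\infty$ fixes $v_\infty$. Put $\V=\Gamma v_\infty$. Passing to the
maximal cusp amounts to scaling $v_\infty$ so that
\begin{align}
\label{eq:packing}
-\langle v,v'\rangle\ge1\qquad\text{for all distinct }v,v'\in\V,
\end{align}
with equality for some pair $(v_0,v_\infty)$. The space
$X=\{v_0,v_\infty\}^\perp$ is Euclidean of dimension $m$. We write $(\,,)$ for
its inner product. Each $v\in\V\setminus\{v_\infty\}$ has the form
\[
v=a\,\bigl(w+v_0+\tfrac12|w|^2v_\infty\bigr),\qquad a\ge1,\quad w\in X.
\]
We call $a$ the \emph{level} and $w$ the \emph{centre} of $v$. By
\eqref{eq:packing}, the centres of two distinct vectors of the same level $a$
satisfy
\begin{align}
\label{eq:separation}
|w-w'|^2\ge2/a^2 .
\end{align}

The isometries fixing $v_\infty$ preserve levels, and they act on centres as
the Euclidean isometries of $X$. Let $u_\tau$ be the translation by
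$\tau\in X$. The group $\Gamma_\infty$ is crystallographic. We use the
following notation:
\begin{itemize}
\item $T\subset X$ is its translation lattice, and $\cov(T)$ the covolume of
$T$;
\item $G\subset\Ort(X)$ is its point group;
\item $H\subset G$ is the stabilizer of $0\in X$ in $\Gamma_\infty$.
\end{itemize}
By \eqref{eq:separation}, distinct points of the orbit $\Gamma_\infty\cdot0$
are at distance at least $\sqrt2$. In particular $T$ has minimum at least $2$,
that is, $|\tau|^2\ge2$ for $\tau\in T\setminus\{0\}$.

The upper half-space $\{(z,h):z\in X,\ h>0\}$ is mapped isometrically onto
$\Hy^n$ by $p=h^{-1}(z+v_0+\frac12(|z|^2+h^2)v_\infty)$. We have
\begin{align}
\label{eq:Busemann}
-\langle p,v_\infty\rangle=\frac1h,\qquad
-\langle p,v\rangle=\frac a{2h}\bigl(|z-w|^2+h^2\bigr).
\end{align}
The horoballs $\{-\langle p,v\rangle<1/\sqrt2\}$, for $v\in\V$, form a packing.
The one at $v_\infty$ is $\{h>\sqrt2\}$.

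Put $\delta=v_\infty-v_0$. The reflection $s_\delta$ exchanges $v_0$ and
$v_\infty$ and is trivial on $X$. Let $T'$ and $G'$ be the translation lattice
and the point group of the stabilizer of $v_\infty$ in
$s_\delta\Gamma s_\delta$. Since $s_\delta$ commutes with $H$, we have
$H\subset G'$. If $\gamma\in\Gamma$ sends $v_\infty$ to $v_0$, then
$s_\delta\gamma$ fixes $v_\infty$ and conjugates $\Gamma$ to
$s_\delta\Gamma s_\delta$. Hence
\begin{align}
\label{eq:phi}
T'=\phi T\quad\text{and}\quad G'=\phi G\phi^{-1}
\qquad\text{for some }\phi\in\Ort(X).
\end{align}

For $\beta\in X$ with $|\beta|^2=2$, put $\hat\beta=-\beta-v_\infty$. Then
$s_{\hat\beta}$ acts on $X$ as the reflection in the hyperplane $(\beta,z)=1$.
We have $s_{\hat\beta}s_\beta=u_\beta$ and
$\langle\hat\beta,\delta\rangle=-1$. The first part of the next lemma is a form
of an argument that Adams \cite{Adams} used in dimension $3$.

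\begin{lemma}
\label{lem:parabolics}
Let $|\beta|^2=2$, and suppose that $t\beta\in T$ and $t'\beta\in T'$ with
$t,t'>0$. Then $tt'=1$ or $tt'\ge2$. If $t=t'=1$, then $\Gamma$ contains
$s_{\hat\beta}s_\beta$ and $s_{\hat\beta}s_\delta$.
\end{lemma}

\begin{proof}
The orbit $\V$ contains $u_{t\beta}v_0=t\beta+v_0+t^2v_\infty$ and
$s_\delta u_{t'\beta}s_\delta v_\infty=t'\beta+v_\infty+t'^2v_0$. Their product
is $-(tt'-1)^2$. By \eqref{eq:packing} it is $0$ or at most $-1$. If $t=t'=1$,
then $\Gamma$ contains $u_\beta$ and
$u_\beta\,(s_\delta u_\beta s_\delta)^{-1}=(s_{\hat\beta}s_\delta)^2$. Since
$s_{\hat\beta}s_\delta$ has order $3$, it lies in $\Gamma$.
\end{proof}

\subsection{Density bounds}

By Blichfeldt's theorem \cite{Bli}, a sphere packing of $\R^j$ has density at
most $(j+2)2^{-j/2-1}$. So a periodic subset of $\R^j$ with minimal distance at
least $\sqrt2$ has volume per point at least
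\[
b_j=\frac{2\omega_j}{j+2},
\]
where $\omega_j$ is the volume of the unit ball and $b_0=1$. We have $b_j\ge1$
for $j\le7$, and $b_3,b_4>1.6$. Moreover $b_j>0.59$ for $j\le9$, and
$b_j\ge\pi^8/9!>0.02614$ for $j\le16$. In $\R^8$ the volume per point is in
fact at least $1$, by Viazovska's theorem \cite{Via}.

\begin{lemma}
\label{lem:density}
We have $|G|>4.29\cdot10^{15}\cov(T)$ and $|H|>1.12\cdot10^{14}$.
\end{lemma}

\begin{proof}
Let $d_n$ be the density of $n+1$ mutually tangent horoballs in the regular
ideal simplex spanned by their centres. By B\"or\"oczky's theorem
\cite[Theorem~4]{Bor}, an embedded cusp of $\Gamma\bs\Hy^n$ has volume at most
$d_n\vol(\Gamma\bs\Hy^n)$; see \cite[Lemma~3.2]{Kel} and \cite{Hild}. Our cusp
has volume $2^{-m/2}\cov(T)/(m|G|)$.

To estimate $d_n$, take the regular ideal simplex with a vertex at $\infty$
lying over a regular simplex $\sigma\subset X$ of edge $\sqrt2$. In barycentric
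coordinates on $\sigma$, its bottom face is $h^2=1-\sum\lambda_i^2$. This
function has mean value $m/(m+2)$. By Jensen's inequality the simplex has
volume at least $(1+2/m)^{m/2}\vol(\sigma)/m$. Each of the $m+2$ horoballs
meets it in a set of volume $2^{-m/2}\vol(\sigma)/m$. Therefore
\[
V_0\ \ge\ \kappa_m\,\frac{\cov(T)}{|G|},\qquad\text{where}\quad
\kappa_m=\frac{(1+2/m)^{m/2}}{m(m+2)}.
\]
The sequence $\kappa_m$ is decreasing, and $\kappa_{16}>0.008908$. This gives
the first inequality. The orbit $\Gamma_\infty\cdot0$ has $|G|/|H|$ points
modulo $T$. So $|H|\cov(T)/|G|\ge b_m>0.02614$, and the second inequality
follows.
\end{proof}

\subsection{Large finite groups}

Let $R\subset X$ be an irreducible simply laced root system, with roots of
norm $2$, spanning a subspace $F$. We denote its root lattice by $R$ too. Its
Weyl group $W(R)$ and the rotation subgroup $W^+(R)$ act trivially on
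$F^\perp$. In the cases below $W^+(R)$ is absolutely irreducible on $F$. So any
$\GL(X)$-conjugate of $W^+(R)$ that lies in $\Ort(X)$ is again of this form.
The group $W(B_k)$ consists of the signed permutations of an orthonormal system
$e_1,\dots,e_k$, and $W^+(D_k)$ is its commutator subgroup.

\begin{lemma}
\label{lem:root}
Let $R$ be of type $D_k$ $(k\ge8)$, $E_7$, $E_8$ or $A_{16}$, and let $k$ be
its rank. Let $L\subset X$ be a $W^+(R)$-invariant lattice of minimum at least
$2$. Then there is $t\ge1$ such that $tR\subset L$ and the orthogonal
projection of $L$ to $F$ lies in $tR^*$. Moreover,
\[
\cov(L)\ge b_{m-k}\,t^k/\sqrt{\det R}.
\]
\end{lemma}

\begin{proof}
Choose roots $\alpha,\alpha',\beta,\beta'$ with $(\alpha,\beta)=1$ and all
other pairs orthogonal. For $\tau\in L$ we have
\[
(1-s_\alpha s_{\alpha'})(1-s_\beta s_{\beta'})\tau=(\tau,\beta)\,\alpha\in L.
\]
Hence $(L,\beta)=t\Z$ for some $t>0$, and $t\alpha\in L$. This forces $t\ge1$.
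Since $W^+(R)$ is transitive on the roots, both inclusions follow. Finally,
$\cov(L)$ is the product of the covolumes of the projection and of
$L\cap F^\perp$.
\end{proof}

The irreducible maximal finite subgroups of $\GL_k(\Q)$, for $k\le16$, are
listed by Plesken \cite{Ple} and by Nebe and Plesken \cite{NP}. The lists are
also available in the GAP library of integral matrix groups. We need only the
following information on orders.

\begin{enumerate}
\item[(F1)] For $k=0,1,\dots,7$, the largest order $f(k)$ of a finite subgroup
of $\GL_k(\Q)$ is
$1,\ 2,\ 12,\ 48,\ 1152,\ 3840,\ 103680,\ 2903040$.
\item[(F2)] For $8\le k\le16$, an irreducible maximal finite subgroup of
$\GL_k(\Q)$ is conjugate to one of
\[
W(B_k),\quad W(E_8),\quad W(E_7)\wr S_2,\quad W(E_8)\wr S_2,\quad
\{\pm1\}\times W(A_{16}),
\]
or it has order at most $\mu_k$. Here $\mu_8=2\cdot1152^2$,
$\mu_{12}=2\cdot103680^2$, $\mu_{16}=24\cdot1152^4$, and $\mu_k=2(k+1)!$ for
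the other $k$.
\end{enumerate}
Recall that $|W(B_8)|=10321920$ and $|W(E_8)|=696729600$. From (F1) and (F2) we
get:
\begin{enumerate}
\item[(F3)] A finite subgroup of $\GL_k(\Q)$, $k\le8$, of order greater than
$5806080$ has $k=8$, is irreducible, and is conjugate to a subgroup of $W(B_8)$
or of $W(E_8)$.
\end{enumerate}
We also use a fact from \cite{Atlas}:
\begin{enumerate}
\item[(F4)] The group $W^+(E_8)=2\cdot\Ort_8^+(2)$ is perfect, and its only
proper normal subgroups are $1$ and $\{\pm1\}$. Each of its proper subgroups
has index at least $120$.
\end{enumerate}

\begin{lemma}
\label{lem:large}
Let $K\subset\Ort(X)$ be a finite group that preserves a lattice, with
$|K|>1.12\cdot10^{14}$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $W^+(D_k)\subset K\subset W(B_k)\times K_0$, where $9\le k\le16$ and
$K_0$ is a group of order at most $f(m-k)$ acting on the orthogonal complement
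of $D_k$.
\item[(b)] $K\supset W^+(E_8)$.
\item[(c)] $K\supset W^+(A_{16})$ and $|K|\le2\cdot17!$.
\item[(d)] $K$ contains $W^+(E_7)$ or $W^+(D_8)$, and $|K|<2.2\cdot10^{14}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose the rational span of the lattice into irreducible $\Q K$-modules, and
let $k$ be the largest dimension of a summand. Then $K\subset M\times K_0$,
where $M$ is an irreducible maximal finite subgroup of $\GL_k(\Q)$ and $K_0$ is
the image of $K$ on the sum of the other summands.

Suppose that $k\le7$. Since $f(j)\le6.86^j$ for $j\le6$, the order of $K$ is at
most $\max\{f(7)^2f(2),\,f(7)\cdot6.86^9\}<1.02\cdot10^{14}$, which is too
small. If $k=8$, then (F3) and $|W(B_8)|^2<1.07\cdot10^{14}$ show that we may
choose the summand so that $M=W(E_8)$. If $k\ge9$, then
$\mu_kf(16-k)<10^{14}$, so $M$ is one of the groups displayed in (F2). We treat
these groups in turn.

If $M=\{\pm1\}\times W(A_{16})$, then $[M:K]<7$, and (c) holds. If
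$M=W(E_7)\wr S_2$, then $|M\times K_0|<2.03\cdot10^{14}$. So $K=M\times K_0$,
and (d) holds.

If $M=W(E_8)$ and $|K_0|\le|W(B_8)|$, then $[M\times K_0:K]<65$, and (b) holds
by (F4). In the remaining cases involving $E_8$, the group $K$ lies in
$W(E_8)\wr S_2$ by (F3), with index less than $8700<120^2$. Let $N_1,N_2$ be
the two copies of $W^+(E_8)$, and let $K_2$ be the projection of
$K\cap(N_1\times N_2)$ to $N_2$. Then $[N_1:K\cap N_1]\,[N_2:K_2]<120^2$. By
(F4), either $N_1\subset K$ or $K_2=N_2$. In the latter case $K\cap N_2$ is
normal in $N_2$ and has index less than $8700$, so $N_2\subset K$. Thus (b)
holds.

Finally let $M=W(B_k)$ with $k\ge9$. Put $J_k=2^kk!\,f(16-k)$. Upper bounds for
$J_k$, and for the index $i=[M\times K_0:K]$, are as follows.
\begin{align}
\label{eq:table}
\begin{array}{c|ccccc}
k&9,10,11&12,13&14&15&16\\ \hline
J_k&5.4\cdot10^{14}&2.45\cdot10^{15}&1.72\cdot10^{16}&8.58\cdot10^{16}&
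1.372\cdot10^{18}\\
i&4&21&153&766&12250
\end{array}
\end{align}
The image $\bar K$ of $K$ in $S_k$ is transitive and has index at most $i$. By
Bochert's theorem \cite[Theorem~3.3B]{DM}, a primitive subgroup of $S_k$ not
containing the alternating group has index at least
$\lfloor(k+1)/2\rfloor!$, which exceeds $i$. The stabilizer of a partition into
$q$ blocks of size $p$, with $p,q\ge2$, has index $k!/(p!^q\,q!)$. This also
exceeds $i$, except for $(p,q)=(8,2)$. In that case $K$ lies in
$W(B_8)\wr S_2$, which has order less than $2.14\cdot10^{14}$. So the two
groups are equal, and (d) holds.

Otherwise $\bar K$ contains the alternating group. The group $K\cap M$ is
normal in $K$ and has index at most $i$ in $M$. So its image in $S_k$ contains
the alternating group too. As $i<2^{k-1}$, the group $K\cap M$ contains a sign
change other than $\pm1$. The commutator of this element with a lift of a
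suitable $3$-cycle changes exactly two signs. Hence $K\cap M$ contains all even
sign changes. The quotient of $M$ by these is $\{\pm1\}\times S_k$, and on
taking commutators there we obtain $W^+(D_k)\subset K$. Thus (a) holds.
\end{proof}

\subsection{The possible cusps}

\begin{prop}
\label{prop:types}
Every cusp of $\Gamma$ is of one of the following types.
\begin{enumerate}
\item[(D)] $G\subset W(B_k)\times G_0$ with $k\ge14$ and $G_0$ acting on the
orthogonal complement, and $tD_k\subset T$ with $1\le t^2<2$.
\item[(B)] $m=16$, $G\subset W(B_{16})$, and $t\Z^{16}\subset T$ with
$2\le t^2<4$.
\item[(E)] $m=16$, $T=t_1E_8\perp t_2E_8$ with $1\le t_1\le t_2$, $t_1t_2<2$
and $t_2^8<120$, and $G$ contains the groups $N_1,N_2\cong W^+(E_8)$ of both
summands.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\rho=|G|/\cov(T)$, so that $\rho>4.29\cdot10^{15}$. We apply
Lemma~\ref{lem:large} to $G$, and then Lemma~\ref{lem:root} to $T$. In case (c)
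we get $\rho\le2\cdot17!\sqrt{17}<3\cdot10^{15}$. In case (d) we get
$\rho<2.2\cdot10^{14}\cdot2/0.59<10^{15}$. So neither case occurs.

In case (a) we get $tD_k\subset T$ and
\[
t^k\rho\le 2^{k+1}k!\,f(m-k)/b_{m-k}.
\]
For $k\le13$ the right-hand side is less than $3.1\cdot10^{15}$; for
$(k,m)=(12,16)$ and $(13,16)$ this uses $b_3,b_4>1.6$. So $k\ge14$. For
$k=14,15$, table \eqref{eq:table} gives $t^k\le40$, whence $t^2<2$ and we have
type (D).

Let $k=16$. Then $t^{16}<640$ and $tD_{16}\subset T\subset tD_{16}^*$. If
$te_1\in T$, then $t^2\ge2$ and we have type (B). Otherwise there are two
possibilities. Either $T=tD_{16}$ and $\cov(T)=2t^{16}$. Or $T$ is one of the
two half-spin overlattices, $\cov(T)=t^{16}$ and $G\subset W(D_{16})$. Both
give $t^{16}\le J_{16}/(2\rho)<160<2^8$, so we have type (D).

In case (b), let $N_1$ be the subgroup $W^+(E_8)$ of $G$. As $E_8$ is
unimodular, $T=t_1E_8\perp L$. Here $L$ has rank at most $8$, so
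$\cov(L)\ge1$. The decomposition of a Euclidean lattice into orthogonally
indecomposable summands is unique. So if $G$ does not preserve $t_1E_8$, it
exchanges $t_1E_8$ with $L$, and it contains a second copy $N_2$ of $W^+(E_8)$
acting on $L$.

Suppose instead that $G\subset W(E_8)\times G_0$, where $G_0$ is the image of
$G$ in $\Ort(L)$. Then $|G_0|>6.15\cdot10^6\cov(L)$. By (F3), $m=16$ and $G_0$
is conjugate to a subgroup of $W(B_8)$ or $W(E_8)$. In the first case
$G_0=W(B_8)$ and $\cov(L)<1.7$. But then Lemma~\ref{lem:root} shows that $L$ is
similar to $D_8$, $\Z^8$ or $D_8^*$, so its covolume is at least $2$, $16$ or
$8$ respectively. This is a contradiction. In the second case $G$ has index at
most $|W(E_8)|^2/\rho<114$ in $W(E_8)^2$. By (F4) it again contains $N_2$.

Thus $T=t_1E_8\perp t_2E_8$, and we may assume $t_1\le t_2$. We have
$(t_1t_2)^8=|G|/\rho$. This is less than $228<2^8$, and it is less than $114$
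if $t_1\ne t_2$. So we have type (E).
\end{proof}

\subsection{Finding a cusp of type (E)}

\begin{prop}
\label{prop:E}
The group $\Gamma$ has a cusp of type {\rm(E)}. In particular $n=17$.
\end{prop}

\begin{proof}
We begin with an observation valid at any cusp of type (D) or (B).

\smallskip
\noindent$(*)$ \emph{Let $K\subset G$ act irreducibly on a subspace $F$ of
dimension $r\ge3$, and trivially on $F^\perp$. Then $K$ lies in a parabolic
subgroup of $W(B_k)$ of type $A_r$ or $B_r$.}
\smallskip

\noindent
Indeed, the complement of $\langle e_1,\dots,e_k\rangle$ is $K$-invariant of
dimension at most $2$, so $K$ acts trivially on it. Hence $K$ lies in the
pointwise stabilizer of $F^\perp$ in $W(B_k)$. This stabilizer is a parabolic
subgroup acting irreducibly on $F$, which proves $(*)$.

Now suppose that the chosen cusp has type (D) or (B). Lemma~\ref{lem:large}
applies to $H$. By $(*)$ and a comparison of orders, $H$ contains neither
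$W^+(E_7)$ nor $W^+(A_{16})$. So it contains a subgroup $K=W^+(D_8)$. This
group is perfect, of order $2580480>9!$. By $(*)$ it is therefore the
commutator subgroup of a parabolic subgroup of type $B_8$. After renumbering,
the latter is the group of signed permutations of $e_1,\dots,e_8$.

The lines $\R e_1,\dots,\R e_8$ are determined by $K$: they are the non-trivial
weight spaces of its largest normal $2$-subgroup. Since $K\subset G'$, the same
reasoning and \eqref{eq:phi} show that $e_1,\dots,e_8$ are among the vectors
$\pm\phi e_i$. Consequently $t(e_1+e_2)\in T\cap T'$ in type (D), and
$te_1\in T\cap T'$ in type (B). Put $\alpha_i=e_i-e_{i+1}$ for $1\le i\le7$.

In type (D), let $\beta=e_1+e_2$. As $t^2<2$, Lemma~\ref{lem:parabolics} gives
$t=1$. The vectors $\delta,\hat\beta,\alpha_1,\dots,\alpha_7$ are linearly
independent. Their Coxeter diagram has the branch node $\alpha_2$ and the arms
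\[
(\alpha_1),\qquad(\hat\beta,\delta),\qquad(\alpha_3,\dots,\alpha_7),
\]
so it is $\widetilde E_8$. We have $s_{\alpha_i}s_\beta\in K$. With
Lemma~\ref{lem:parabolics}, this shows that the product of any two of the nine
reflections lies in $\Gamma$. Thus $\Gamma$ contains the rotation subgroup of
this affine Weyl group. The null vector in the span of the nine vectors is then
a cusp point of $\Gamma$, whose point group contains $W^+(E_8)$. Since
$|W^+(E_8)|>|W(B_8)|>9!$, observation $(*)$ shows that this new cusp has type
(E).

In type (B), let $\beta=\sqrt2\,e_1$. As $t^2/2<2$,
Lemma~\ref{lem:parabolics} gives $t^2=2$ and
$s_{\hat\beta}s_\delta\in\Gamma$. The linearly independent vectors
$\delta,\hat\beta,\alpha_1,\alpha_2,\alpha_3$ form a linear diagram with labels
$3,4,3,3$, which is $\widetilde F_4$. Let $S\subset\Gamma$ be generated by
$s_{\hat\beta}s_\delta$, $s_{\alpha_1}s_{\alpha_2}$ and
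$s_{\alpha_2}s_{\alpha_3}$. The commuting involutions $s_\delta$ and
$s_{\alpha_3}$ normalize $S$, and together with $S$ they generate the affine
Weyl group. So $S$ has finite index in that group and contains its commutator
subgroup. We obtain a cusp of $\Gamma$ whose point group contains the
commutator subgroup of $W(F_4)$. This subgroup has order $288$. It acts
irreducibly on a $4$-dimensional subspace and trivially on the complement.
Since $288$ divides neither $|W(A_4)|=120$ nor $|W(B_4)|=384$, the new cusp has
type (E) by $(*)$.
\end{proof}

\subsection{The geometry of a cusp of type (E)}

From now on the coordinates of \S\ref{sec:coordinates} refer to a cusp of type
(E). Let $X=F_1\perp F_2$ be the corresponding decomposition, and write
$z=(z_1,z_2)$.

\begin{lemma}
\label{lem:centres}
The group $H$ contains $N_1\times N_2$. If a vector of $\V$ has level $a$ and
centre $w$, then for $i=1,2$:
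\[
at_i<2\ \Longrightarrow\ w_i\in t_iE_8,\qquad\qquad
at_i<3\ \Longrightarrow\ w_i\in\tfrac12t_iE_8 .
\]
\end{lemma}

\begin{proof}
The preimage of $N_i$ in $\Gamma_\infty$ acts on $X/F_i$ by translations, so
its commutator subgroup preserves $F_i$. As $N_i$ is perfect, the stabilizer of
$F_i$ in this preimage has point group $N_i$. Its translation lattice is
$t_iE_8$. The orbit of $0$ under this stabilizer lies in $F_i$, has minimal
distance at least $\sqrt2$, and has $[N_i:N_i\cap H]$ points modulo $t_iE_8$.
By Viazovska's theorem, $[N_i:N_i\cap H]\le t_i^8<120$. So $N_i\subset H$ by
(F4).

Put $y=w_i/t_i$ and $c=at_i$, and assume $c<3$. Now $\Gamma_\infty$ contains
$t_iE_8\rtimes N_i$. So by \eqref{eq:separation}, a product of two reflections
of the affine Weyl group of $E_8$ either fixes $y$ or moves it by at least
$\sqrt2/c$. We may assume that $y$ lies in the closed fundamental alcove. Let
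$y_0,\dots,y_8\ge0$ be the values at $y$ of the simple affine roots, and let
$s_0,\dots,s_8$ be the corresponding reflections. Then $\sum n_jy_j=1$, where
the marks $n_j$ are $1,2,3,4,5,6,4,2,3$.

Suppose that all $y_j$ are positive. The two nodes $j,l$ of mark $4$ are not
adjacent, so
\[
0<|s_js_ly-y|^2=2y_j^2+2y_l^2\le1/8.
\]
This contradicts $c<3$. Hence $y_l=0$ for some $l$. For every $j$, the element
$s_js_l$ then moves $y$ by $\sqrt2\,y_j$. So each non-zero $y_j$ is at least
$1/c$, and $\sum_{y_j\ne0}n_j\le c$. Only one mark equals $1$. Thus $y$ is
either $0$ or a vertex of mark $2$, and the latter requires $c\ge2$. A vertex
of mark $2$ is half of a fundamental weight, so it lies in $\frac12E_8$.
\end{proof}

\begin{lemma}
\label{lem:scale}
We have $t_1=t_2=1$ and $T'=T$.
\end{lemma}

\begin{proof}
The lattice $T'$ is invariant under $N_1\times N_2$. By Lemma~\ref{lem:root} it
equals $t_1'E_8\perp t_2'E_8$, for the same two root systems. By
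\eqref{eq:phi}, $(t_1',t_2')$ is a permutation of $(t_1,t_2)$. We apply
Lemma~\ref{lem:parabolics}, recalling that $t_1t_2<2$. If $t_1'=t_2$, then
$t_1t_2=1$ and we are done. If $t_i'=t_i$ for both $i$, then $t_1=1$, and
either $t_2=1$ or $t_2^2\ge2$. It remains to exclude the case
\[
t_1=1,\qquad\sqrt2\le t:=t_2<2 .
\]
Here $|G|\le|W(E_8)|^2<4.86\cdot10^{17}$ and $\cov(T)=t^8$.

We estimate the volume of the Ford domain. Let $\mathcal F$ be the set of
$p\in\Hy^{17}$ such that $-\langle p,v_\infty\rangle<-\langle p,v\rangle$ for
all $v\in\V\setminus\{v_\infty\}$. Then $\Gamma_\infty\bs\mathcal F$ embeds in
$\Gamma\bs\Hy^{17}$. By \eqref{eq:Busemann}, a point $(z,h)$ lies in
$\mathcal F$ if and only if $h^2>2/a-|z-w|^2$ for all such $v$.

Let $\Omega\subset X/T$ be defined by the four conditions
\begin{align*}
\dist(z_1,E_8)^2&\ge\tfrac12,&\dist(z_1,\tfrac12E_8)^2&\ge\tfrac1{12},\\
\dist(z_2,tE_8)^2&\ge0.3\,t^2,&\dist(z_2,\tfrac t2E_8)^2&\ge\tfrac1{12}t^2 .
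\end{align*}
The proportion of $X/T$ on which one of them fails is at most
\[
\frac{\pi^4}{24}\Bigl(\frac1{16}+\frac1{81}+0.3^4+\frac1{81}\Bigr)<0.39 .
\]
For $z\in\Omega$, Lemma~\ref{lem:centres} gives the following upper bounds for
$2/a-|z-w|^2$.
\[
\begin{array}{l|l}
a\ge3&2/3\\
2\le a<3&1-1/12\\
a<2,\ \ at\ge3&2t/3-1/2\\
a<2,\ \ 2\le at<3&t-1/2-t^2/12\ \le\ (1-1/\sqrt6)\,t\\
at<2&2-1/2-0.3\,t^2\ \le\ 0.9
\end{array}
\]
Since $\sqrt2\le t<2$, each of them is at most $0.65\,t$. Hence $\mathcal F$
contains all $(z,h)$ with $z\in\Omega$ and $h^2>0.65\,t$. It follows that
\[
\vol(\Gamma\bs\Hy^{17})\ \ge\ \frac{0.61\,t^8}{16\,|G|\,(0.65\,t)^8}
\ >\ 2.4\cdot10^{-18}\ >\ V_0,
\]
which is a contradiction.
\end{proof}

\subsection{End of the proof}
\label{sec:end}

The lattice $\Lambda=T\oplus\Z v_0\oplus\Z v_\infty$ is now even and unimodular
of signature $(17,1)$, so $\Lambda\cong\II_{17,1}$. Choose simple roots for the
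two copies of $E_8$, with highest roots $\theta_1$ and $\theta_2$. Consider the
$16$ simple roots together with $\hat\theta_1$, $\hat\theta_2$ and $\delta$.
Their Coxeter diagram $\Sigma$ consists of two copies of $\widetilde E_8$ whose
affine nodes are both joined to $\delta$. Equivalently, $\Sigma$ is a path with
$17$ nodes, with one extra node attached to the third node and another to the
fifteenth.

By Vinberg's work (\cite{Vin}; see also \cite[Ch.~27]{CS}), these $19$
reflections generate the full reflection subgroup $W$ of $\PO(\Lambda)$. They
are the reflections in the facets of a Coxeter polytope $P$ of finite volume,
and $\PO(\Lambda)=W\rtimes\Z/2$. In particular $\vol(P)=V_0$. The polytope $P$
has two ideal vertices. They correspond to the subdiagrams
$\widetilde E_8\sqcup\widetilde E_8$ and $\widetilde D_{16}$ of $\Sigma$, and
the first is represented by $v_\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
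By Proposition~\ref{prop:E} we have $n=17$, and the above applies. Lemmas
\ref{lem:parabolics}, \ref{lem:centres} and~\ref{lem:scale} show that $\Gamma$
contains $N_i$, $s_{\hat\theta_i}s_{\theta_i}$ and $s_{\hat\theta_i}s_\delta$
for $i=1,2$. So it contains the product of any two of the $19$ reflections.
Hence it contains the rotation subgroup $W^+$ of $W$, necessarily with finite
index.

Let $\gamma\in\Gamma$. Then $\gamma v_\infty$ represents a cusp point of $W^+$,
so this point is $W$-equivalent to an ideal vertex of $P$. It is even
$W^+$-equivalent to that vertex, because each vertex is fixed by a reflection
of $W$. The point group of $\Gamma$ at the vertex $\widetilde D_{16}$ contains
$W^+(D_{16})$, so its order is divisible by $13$. The point group at
$\gamma v_\infty$ is isomorphic to $G\subset W(E_8)\wr S_2$, so its order is
prime to $13$. Therefore the vertex is $v_\infty$, and
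$\gamma\in W^+\Gamma_\infty$.

By Lemma~\ref{lem:centres} with $a=1$, the orbit $\Gamma_\infty\cdot0$ is
contained in $T$. So $\Gamma_\infty=T\rtimes H$, and this group preserves
$\Lambda$ because $T$ is even. We conclude that $\Gamma\subset\PO(\Lambda)$. As
$\PO(\Lambda)$ has covolume $V_0/2$, the index is at most two.
\end{proof}

\begin{cor}
\label{cor:four}
Up to isometry, exactly four non-compact hyperbolic orbifolds of dimension
$2\le n\le17$ have volume at most $V_0$.
\begin{enumerate}
\item The orbifold $\PO(\II_{17,1})\bs\Hy^{17}$ is the unique smallest one. Its
volume is $V_0/2\approx1.036\cdot10^{-18}$.
\item The other three are double covers of it. Only one of them,
$\PSO(\II_{17,1})\bs\Hy^{17}$, is orientable, so it is the unique smallest
orientable one.
\end{enumerate}
\end{cor}

\begin{proof}
The diagram $\Sigma$ is connected and simply laced, so $W$ has abelianization
$\Z/2$, and $W\rtimes\Z/2$ has abelianization $(\Z/2)^2$. Hence there are three
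subgroups of index two. They are $W$, $\PSO(\II_{17,1})$, and a third one that
does not preserve orientation and contains no reflection. These properties
distinguish them up to conjugacy.
\end{proof}

\section{The smallest Coxeter polytope}
\label{sec:Coxeter}

The volume of the polytope $P$ of \S\ref{sec:end} was computed in \cite{Eme}.
It is conjectured there that no hyperbolic Coxeter polytope of any dimension is
smaller. Theorem~\ref{thm:main} proves this for non-compact polytopes up to
dimension $17$, whether or not they are arithmetic.

\begin{cor}
\label{cor:Coxeter}
Let $Q\subset\Hy^n$ be a non-compact Coxeter polytope, with $2\le n\le17$. Then
$\vol(Q)\ge\vol(P)$, with equality only if $Q$ is isometric to $P$.
\end{cor}

\begin{proof}
Suppose that $\vol(Q)\le V_0$. By Theorem~\ref{thm:main} we may assume that the
reflection group of $Q$ has index at most two in $\PO(\II_{17,1})$. Being
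generated by reflections, it lies in $W$. So it equals $W$.
\end{proof}

Emery also observed that an arithmetic Coxeter polytope smaller than $P$, in
any dimension, would have to be a polytope in $\Hy^{17}$ commensurable with $P$
and of half its volume. He left open whether one exists.
Corollary~\ref{cor:Coxeter} shows that none does. This particular point can
also be deduced from Proposition~\ref{prop:arith} below.

\section{The other dimensions}
\label{sec:other}

For arithmetic groups, the orientability hypothesis in Theorem~\ref{thm:known}
can be removed in every dimension by a formal argument.

\begin{prop}
\label{prop:arith}
Let $n\ge9$ with $n\equiv1\bmod8$. Up to conjugacy, $\PO(\II_{n,1})$ is the
only non-uniform arithmetic lattice of minimal covolume in $\Isom(\Hy^n)$.
\end{prop}

\begin{proof}
Let $\Gamma$ be a non-uniform arithmetic lattice whose covolume is at most that
of $\PO(\II_{n,1})$. By Theorem~\ref{thm:known} we may assume that its
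orientation-preserving subgroup is $\Delta=\PSO(\II_{n,1})$, and that
$[\Gamma:\Delta]=2$. The normalizer $N$ of $\Delta$ is an arithmetic lattice.
By minimality its orientation-preserving subgroup is $\Delta$, so
$[N:\Delta]\le2$. Hence $\Gamma=N=\PO(\II_{n,1})$.
\end{proof}

We do not remove the arithmeticity hypothesis for $n\ge25$. For $n=25$ the
analogue of Lemma~\ref{lem:density} only forces $H$ to have order of a few
million, which is far too weak for an argument like that of
Lemma~\ref{lem:large}. For $10\le n\le16$, Theorem~\ref{thm:main} gives a lower
bound but does not determine the minimum. The method needs a cusp, so it says
nothing about compact orbifolds.

\end{document}
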